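\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{terminology}{Terminology}
\theoremstyle{remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Foliations by geodesics with no closed leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a closed orientable manifold of odd dimension at least
$13$, every nonsingular vector field is homotopic to a smooth geodesible
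field without closed orbits. Such fields also exist on $S^5$ and on every
higher odd dimensional sphere, so the geodesible Seifert conjecture fails
in all these dimensions. Plugs are known to be incompatible with
geodesibility. We replace them by a surgery, available from dimension $5$
on, which deletes an attracting closed orbit of a geodesible flow and
creates no other. It rests on a $1$-form that is scaled down to zero by
the monodromy of the figure-eight knot. One consequence is that the Fuller
index of a free homotopy class is not a topological invariant of
geodesible flows.
\end{abstract}
\maketitle

\section{Introduction}
A nonsingular vector field $X$ on a closed manifold is
\textbf{\emph{geodesible}} if its orbits are, up to parametrization,
geodesics of some Riemannian metric. Equivalently \cite{Gluck,Sullivan},
there is a $1$-form $\alpha$ with
\begin{equation}\label{eq_geodesible}
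\alpha(X)>0,\qquad i_Xd\alpha=0.
\end{equation}
Given $\alpha$, one takes any metric for which $X/\alpha(X)$ is a unit
normal of $\ker\alpha$. Geodesic flows, Reeb flows, suspensions and
nonsingular Killing fields are all geodesible. We call $X$
\textbf{\emph{aperiodic}} if it has no closed orbit.

By theorems of Wilson \cite{Wilson} and K.~Kuperberg \cite{Kuperberg},
every nonsingular vector field in dimension at least $3$ is homotopic to a
smooth aperiodic one. The proofs insert plugs, and a field containing a
plug is never geodesible, see \cite{Sullivan} and
\cite[Proposition 4.2]{PRT}. This suggests that \eqref{eq_geodesible}
alone might force closed orbits, as the contact condition is expected to
do. In particular the \emph{geodesible Seifert conjecture} asserts that a
geodesible field on an odd dimensional sphere has a closed orbit. Savelyev
\cite[Section 2]{Savelyev} lists it as open and relates it to his program
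of counting closed orbits with the Fuller index.

We show that in high odd dimensions Wilson's theorem holds unchanged for
geodesible fields.

\begin{theorem}[Proof in Section \ref{sec_general}]\label{thm_general}
Let $M$ be a closed orientable manifold of odd dimension at least $13$.
Every nonsingular vector field on $M$ is homotopic, through nonsingular
fields, to an aperiodic geodesible field of class $C^\infty$.
\end{theorem}

So every such manifold, whatever its fundamental group, carries a
Riemannian metric and a foliation by geodesics none of which is closed.
For spheres the restriction on the dimension is milder.

\begin{theorem}[Proof in Section \ref{sec_spheres}]\label{thm_spheres}
For every $n\ge2$ the sphere $S^{2n+1}$ carries an aperiodic geodesible
field of class $C^\infty$. It is joined to the Hopf field by a smooth path
of geodesible fields.
\end{theorem}

The familiar aperiodic geodesible flows are suspensions, or come from
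locally free actions of a torus of rank at least two. Neither source is
available on a sphere. Indeed $S^5$ does not even carry two pointwise
independent vector fields. Our tool is a local surgery, whose simplest
case is the following.

\begin{theorem}[Proof in Section \ref{sec_spheres}]\label{thm_local}
Let $X$ be a geodesible field on a closed orientable manifold of dimension
at least $5$, and let $o$ be a hyperbolic attracting closed orbit. There
is a geodesible field, equal to $X$ outside a prescribed neighborhood of a
point of $o$, whose closed orbits are exactly the closed orbits of $X$
other than $o$.
\end{theorem}

\subsection{The Fuller index and sky catastrophes}
If the closed orbits in a free homotopy class $\beta$ form a compact set,
they have a rational Fuller index \cite{Fuller}. For Riemann--Finsler
geodesic flows this is the count $F(g,\beta)$ of \cite{Savelyev}. It is
proved there to be a topological invariant for indivisible $\beta$, and
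conjectured to be one in general. This invariance does not extend to
geodesible flows.

\begin{corollary}\label{cor_fuller}
There are two geodesible fields on $S^1\times S^4$ whose Fuller indices in
the class of the first factor are $2$ and $0$.
\end{corollary}

A sky catastrophe is a bifurcation in which a family of closed orbits
escapes to infinite period. By the main theorem of \cite{SavelyevFuller},
where the precise definition is given, one occurs in every smooth path of
nonsingular fields from the Hopf field to an aperiodic field. Theorem
\ref{thm_spheres} therefore gives:

\begin{corollary}\label{cor_sky}
For $n\ge2$ there is a smooth path of geodesible fields on $S^{2n+1}$ such
that every smooth path of nonsingular fields with the same endpoints has a
sky catastrophe.
\end{corollary}

We do not claim that the metrics vary continuously along this path.

\subsection{Earlier work and the idea of the proof}
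On a closed oriented $3$-manifold which is not a torus bundle, a
geodesible field has a closed orbit if it preserves a volume form, by
Hutchings--Taubes \cite{HT}, or if it is real analytic, by Rechtman
\cite{Rechtman}. Following a suggestion of Gluck, Hajduk--Walczak
\cite{HW} used open books to produce geodesible fields on odd dimensional
manifolds. The closest work to ours is Cardona's \cite{Cardona}. He
obtains geodesible fields in every homotopy class. He also obtains
aperiodic fields on all manifolds of odd dimension at least $5$ in the
larger class of Beltrami fields, which does admit plugs. Section
\ref{sec_general} starts from a variant of the construction in these two
papers. Geiges--R\"ottgen--Zehmisch \cite{GRZ} showed that orbits of Reeb
flows can be trapped by aperiodic invariant sets.

To delete an attracting orbit we catch it, together with its neighbors, in
a trap similar to half of Wilson's plug. Inside the trap the flow turns
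around a small circle, so $\alpha$ needs a nonzero period on that circle.
Hence $d\alpha$ cannot vanish nearby. This is the difficulty, since
$d\alpha$ is invariant and is carried along by a contracting flow. We let
$d\alpha$ be supported in a tube of orbits which first links the trap and
then falls into it. At both ends the tube approaches an aperiodic
invariant set at a polynomial rate, while being stretched along this set
at an exponential rate. As a result $d\alpha$ fades out with all its
derivatives. The use of a punctured torus is borrowed from Schweitzer
\cite{Schweitzer}. Feeding a trap back into itself is reminiscent of
\cite{Kuperberg} and of the blue sky bifurcation \cite{TS}.

Our flows have wandering open sets, so they preserve no volume form. The
method says nothing about $S^3$, or about Reeb flows. It leaves the
following questions.

\begin{question}
Does every closed manifold of dimension at least $5$ with zero Euler
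characteristic carry an aperiodic geodesible field?
\end{question}

\begin{question}
Does every volume preserving geodesible field on $S^5$ have a closed
orbit?
\end{question}

\subsection*{Organization of the paper}
Section \ref{sec_setup} introduces trapping sections and states the two
supporting theorems. Section \ref{sec_prelim} builds the local models, and
Section \ref{sec_removal} carries out the surgery. Section
\ref{sec_spheres} deduces Theorems \ref{thm_spheres} and \ref{thm_local}.
Sections \ref{sec_reduction} and \ref{sec_general} prove Theorem
\ref{thm_general}, using facts about handlebodies collected in Appendix
\ref{app_handles}.

\section{Setup and supporting theorems}\label{sec_setup}
\begin{terminology}
Everything is $C^\infty$, and $M$ is a closed manifold. Other compact
manifolds may have boundary and corners, and we round corners when
convenient. The interior of $G$ is $G^\circ$. Self-embeddings of $G$ are
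\emph{isotopic} if they are joined by a smooth path of embeddings
$G\to G$. A \emph{geodesible pair} $(X,\alpha)$ is a solution of
\eqref{eq_geodesible} with $\alpha(X)=1$. The time $t$ map of a vector
field $Y$ is $Y^t$. We fix an irrational number $\omega>0$.
\end{terminology}

It is well known that the inequality in \eqref{eq_geodesible} only has to
hold on average.

\begin{lemma}\label{lem_average}
Let $X$ be a vector field and $\gamma$ a $1$-form on $M$ with
$i_Xd\gamma=0$. If $\int\gamma(X)\,dm>0$ for every ergodic invariant
probability measure $m$, then $X$ is geodesible.
\end{lemma}
\begin{proof}
Put $\gamma_T=\frac1T\int_0^T(X^t)^*\gamma\,dt$. Since $L_Xd\gamma=0$, we
have $d\gamma_T=d\gamma$. The function $\gamma_T(X)$ is the average of
$\gamma(X)$ over orbit segments of length $T$. If it were nonpositive
somewhere for arbitrarily large $T$, a weak limit of such segments would
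be an invariant measure on which $\gamma(X)$ has nonpositive integral. By
ergodic decomposition there is none. So $\gamma_T$ satisfies
\eqref{eq_geodesible} for large $T$.
\end{proof}

\begin{definition}\label{def_section}
A \textbf{\emph{trapping section}} of a geodesible pair $(X,\alpha)$ is a
compact hypersurface $G\subset M$, tangent to $\ker\alpha$, such that the
forward orbit of each point of $G$ returns to $G$, and does so for the
first time in $G^\circ$. We write $\Phi:G\to G^\circ$ for the first return
map, which is an embedding, and $U(G)$ for the compact union of these
forward orbits. We say that $G$ is \textbf{\emph{split}} if
$G\cong F\times D^4$, with $\Phi$ isotopic to $f\times\id$ for a
diffeomorphism $f$ of the compact manifold $F$.
\end{definition}

The flow preserves $\alpha$. Hence the return time is locally constant,
and in a flow box $G\times[-\epsilon,\epsilon]$ we have $X=\partial_t$ and
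$\alpha=dt$.

\begin{lemma}\label{lem_isotopy}
Let $\Phi':G\to G^\circ$ be an embedding isotopic to $\Phi$. We can change
$X$ inside $G^\circ\times(-\epsilon,0)$ so that $(X,\alpha)$ remains a
geodesible pair and the return map becomes $\Phi'$. The closed orbits
which miss $G$ are unaffected.
\end{lemma}
\begin{proof}
By isotopy extension $\Phi'=h\circ\Phi$, where $h$ is generated by a time
dependent field $W_t$ with compact support in
$G^\circ\times(-\epsilon,0)$. Replace $\partial_t$ by $\partial_t+W_t$.
\end{proof}

The general form of our surgery is as follows.

\begin{theorem}[Proof in Section \ref{sec_removal}]\label{thm_removal}
Let $G_1,\dots,G_k$ be split trapping sections of a geodesible pair
$(X,\alpha)$, with the sets $U(G_i)$ pairwise disjoint. There is a
geodesible field $X'$, equal to $X$ outside arbitrarily short flow boxes
around the $G_i$, whose closed orbits are exactly the closed orbits of $X$
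missing every $G_i$. All convex combinations of $X$ and $X'$ are
geodesible.
\end{theorem}

To apply this to the pages of an open book we have to make room for the
factor $D^4$. A \emph{handlebody of index at most $q$} is a compact
connected manifold built from handles of index at most $q$, attached in
order of index. It retracts onto a CW complex $L$ with one cell for each
handle. Call a self-map of the handlebody \textbf{\emph{good}} if it is
homotopic to a cellular map of $L$ which restricts to a simple homotopy
equivalence of the skeleton $L^j$ for every $j\ge3$.

\begin{theorem}[Proof in Section \ref{sec_reduction}]\label{thm_reduction}
Suppose that a trapping section $G$ is a handlebody of dimension $m\ge12$
and index at most $m/2$, and that its return map is good. After a change
of $X$ in a short flow box around $G$, with the same $\alpha$, there is a
split trapping section $Q\subset G$ which meets every closed orbit that
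meets $G$. The other closed orbits are unaffected.
\end{theorem}

\section{Preliminaries on vortices and traps}\label{sec_prelim}
Fix a function $b:\R\to[0,1]$, supported in $(0,1)$ and equal to $1$ near
$\frac12$.

\begin{lemma}\label{lem_form}
There are a compact connected $3$-manifold $E\subset(D^3)^\circ$, a vector
field $Y$ with compact support in $(D^3)^\circ$, and a $1$-form $\nu$
supported in $E$, such that:
\begin{enumerate}
\item $E$ is invariant under $Y$, and $Y^T$ has no fixed point in $E$
unless $T\in\Z$.
\item For some $\mu>1$, the forms $\nu_T=(Y^T)_*\nu$, together with each
of their derivatives in $T$ and in space, are $O(\mu^{-T})$ as
$T\to+\infty$.
\item There is a loop $\ell$ in $D^3-\supp d\nu$, not contained in $E$,
with $\int_\ell\nu\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on
$T^2$. Choose a nonzero constant $1$-form $\sigma$ with
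$A^*\sigma=\mu\sigma$ and $\mu>1$. In polar coordinates
$(r,\vartheta)$ at the origin, $A$ has the form
$(r,\vartheta)\mapsto(a(\vartheta)r,\bar A(\vartheta))$, with $a>0$ and
$\bar A$ a diffeomorphism of the circle. Compactify $T^2-\{0\}$ to a
surface $\Sigma$ with one boundary circle, using $\vartheta$ and
$\varrho=-1/\log r$ as collar coordinates. Then $A$ sends $\varrho$ to
$\varrho/(1-\varrho\log a(\vartheta))$, so it extends to a diffeomorphism
$\psi$ of $\Sigma$. Near the boundary $\sigma$ is a constant multiple of
$d\big(e^{-1/\varrho}\cos(\vartheta-\vartheta_0)\big)$. So it extends to a
closed form on $\Sigma$ which vanishes to infinite order on
$\partial\Sigma$.

Let $E$ be the quotient of $\Sigma\times\R$ by
$(p,t)\mapsto(\psi(p),t-1)$. It is the exterior of the figure-eight knot,
so it embeds in the interior of a ball. Let $Y$ be any compactly supported
extension of $\partial_t$. This gives (1). The form
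\[
\nu=\sum_{n\in\Z}\mu^n\,b(t-n)\,\sigma
\]
descends to $E$, and extends smoothly by zero. We have
$\nu_T=\sum_n\mu^n b(t-T-n)\sigma$. On the fundamental domain
$0\le t\le1$ only the terms with $|n+T|\le1$ contribute, which gives (2).
The fiber $t=\frac12$ is disjoint from $\supp d\nu$. In it, take a loop
through a boundary point on which $\sigma$ has nonzero period. Pushing
this loop slightly out of $E$ gives (3).
\end{proof}

Let $S=\R/2\Z$, with coordinate $s$. The \textbf{\emph{vortex}} is the
$1$-form
\[
v=b(s)\,\nu\qquad\text{on }[0,1]\times D^3,
\]
extended by zero to $S\times D^3$. The next lemma gives a trap which can
absorb a vortex.

\begin{lemma}\label{lem_trap}
Let $F'\subset F^\circ$ be compact manifolds of the same dimension. Put
$C=F\times S\times D^3$ and $T=F'\times S\times E$, and fix a sign $\pm$.
On $C\times[-1,1]$, with last coordinate $u$, there is a nonsingular field
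$Z$ such that:
\begin{enumerate}
\item $Z=\partial_u$ near the boundary, and $du(Z)\ge0$, with equality
exactly on $\Lambda=T\times\{0\}$.
\item $\Lambda$ is invariant and contains no closed orbit, and
$ds(Z)=\pm1$ on $\Lambda$.
\item An orbit which enters through $T\times\{-1\}$ never leaves.
\item For each function $\chi$ on $F$ supported in $F'$, there is a
$1$-form $\beta$ with $i_Zd\beta=0$ which is supported in $T\times[-1,0]$,
equals $\chi v$ near $u=-1$, and vanishes on $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\rho_0:[-1,1]\to[0,1]$ equal to $1$ near $\pm1$, equal to $u^2$
near $0$, and positive for $u\neq0$. Choose $a:F\times D^3\to[0,1]$ which
vanishes near the boundary and equals $1$ exactly on $F'\times E$. Put
\[
\rho=1-a\,(1-\rho_0),\qquad
Z=(1-\rho)(\pm\partial_s+\omega Y)+\rho\,\partial_u .
\]
Then (1) is clear. On $\Lambda$ we have $Z=\pm\partial_s+\omega Y$. A
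period $p$ of a closed orbit would satisfy $p\in2\Z$ and $\omega p\in\Z$,
which is impossible. This gives (2). The set $T\times[-1,1]$ is a union of
orbits, and none of them crosses $\Lambda$. This gives (3).

For $u<0$ let $\tau(u)=\int_{-1}^u(1-\rho_0)/\rho_0$, and define
\[
\pi:C\times[-1,0)\to C,\qquad
\pi(x,s,y,u)=\big(x,\ s\mp\tau(u),\ Y^{-\omega\tau(u)}y\big).
\]
Put $\beta=\pi^*(\chi v)$. It is supported in $T\times[-1,0)$, where
$\pi_*Z=0$, so $i_Zd\beta=0$. Since $\nu(Y)=0$,
\[
\beta=\chi(x)\;b\big(s\mp\tau(u)\big)\;\nu_{\omega\tau(u)},
\]
with $b$ viewed as a function on $S$. Near $u=0$ we have
$\tau=|u|^{-1}+|u|+\mathrm{const}$. By Lemma \ref{lem_form}(2), each
derivative of $\beta$ is therefore bounded by a power of $|u|^{-1}$ times
$\mu^{-\omega/|u|}$. So $\beta$ extends smoothly by zero to $u\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm_removal}}\label{sec_removal}
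The changes made for different $G_i$ have disjoint supports, so we
describe them for a single section $G=F\times D^4$.

Choose complements of collars
$F_1\subset F_2\subset F_3\subset F_4\subset F$, each in the interior of
the next. (If $F$ is closed they all equal $F$.) After an isotopy, $f$
preserves the collar coordinate. Fix an $f$-invariant function $\chi$
which equals $1$ near $F_3$ and is supported in $F_4$. Take $D^4$ to have
radius $6$, and write its points as $ry$ with $y\in S^3$. Embed $D^3$ in
$S^3$, so that $E$, $Y$ and $\nu$ live on $S^3$.

\subsection{Two tubes}
Put a vortex in the shell $1\le r\le2$:
\[
v_1=b(r-1)\,\nu\quad\text{on }D^4,\qquad
\eta_1=\chi\,v_1\quad\text{on }G.
\]
Take the loop $\ell$ at radius $\frac32$, and join it to the origin along
a radius in a direction $y\notin E$. After a perturbation we get an
embedded circle through the origin in $\{r<3\}-\supp dv_1$, on which $v_1$
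has nonzero period. Let $C_0\cong S\times D^3$ be a thin tubular
neighborhood of this circle. Parametrize it so that the circle is
$S\times\{y_0\}$ with $y_0\in E^\circ$. Then $v_1$ is closed on $C_0$, and
the origin is interior to $T_0=S\times E\subset C_0$. Fix
$0<\delta<\frac13$ with $\{r\le3\delta\}\subset T_0^\circ$.

Next choose an embedding $j:S\times D^3\to T_0^\circ$ whose core circle is
homotopic in $T_0$ to $S\times\{y_0\}$, and such that
\begin{equation}\label{eq_j}
j(s,y)=\delta(1+s)\,y\qquad\text{for }0\le s\le1.
\end{equation}
To get it, start from a tubular neighborhood of $S\times\{y_0\}$ with the
appropriate orientation. Then use that two equally oriented embeddings of
a ball in the connected manifold $T_0^\circ$ are ambiently isotopic.

This gives two copies of the pair $(C,T)$ of Lemma \ref{lem_trap} in $G$:
\[
C=F_3\times C_0,\quad T=F_2\times T_0,\qquad
C'=F_2\times j(S\times D^3),\quad T'=F_1\times j(S\times E).
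\]
Note that $C'\subset T\subset C\subset\{r<3\}$. On each of $C$ and $C'$,
in its own coordinates,
\begin{equation}\label{eq_period}
\eta_1=p\,ds+(\text{an exact form}),\qquad p\ne0.
\end{equation}

\subsection{The return map}
Choose the following data.
\begin{itemize}
\item A function $h:[0,6]\to[0,6)$ with $h'>0$, such that $h(r)=\delta r$
for $r\le3$, $h(4)=1$, $h(r)<r$ for $r\ne0,5$, and near $r=5$ the map $h$
is the time one map of $-(r-5)^2\partial_r$.
\item A function $\kappa:[0,6]\to[0,1]$ with $\kappa=0$ for $r\le3$ and
$\kappa=1$ for $r\ge4$.
\item A $C^1$-small function $e\ge0$ on $S^3$ which vanishes exactly on
$E$.
\item Embeddings $k_r:F\to F^\circ$, for $r\in[0,6]$, which move points
along the collar lines. For $r\le3$ we require $k_r=k_0$, with image in
$F_1$. For $r\ge4$ we require $k_r=\id$ on $F_4$.
\end{itemize}
Define
\[
\Phi(x,ry)=\Big(k_r(f(x)),\ \big(h(r)-\kappa(r)e(y)\big)\,
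Y^{-\omega\kappa(r)}(y)\Big).
\]
This is an embedding $G\to G^\circ$ isotopic to $f\times\id$. By Lemma
\ref{lem_isotopy} we may assume that it is the return map of $X$. It
satisfies
\begin{equation}\label{eq_intoT}
\Phi(\{r\le3\})\subset T.
\end{equation}
Also $\Phi$ strictly decreases $r$, except on $\{r=0\}$ and on
$\{r=5,\ y\in E\}$. On the second set it acts on $y$ by $Y^{-\omega}$,
which has no periodic point in $E$. Hence
\begin{equation}\label{eq_periodic}
\text{every periodic point of }\Phi\text{ lies in }T.
\end{equation}

We now pull $\eta_1$ back by the iterates of $\Phi$. The condition
$y\in E$ is preserved by $\Phi$ in both directions, and where it holds
$\Phi$ sends $r$ to $h(r)$. Since $h^{-n}([1,2])\subset[4,5)$ for
$n\ge1$, we get
\[
(\Phi^n)^*\eta_1=\chi(x)\;b\big(h^n(r)-1\big)\;\nu_{n\omega}.
\]
In the coordinate $w=5-r$, the $n$-th iterate of $h$ is
$w\mapsto w/(1-nw)$ as long as the orbit stays near $w=0$. Points of
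$h^{-n}([1,2])$ spend a bounded number of their first $n$ steps outside
such a neighborhood. So on $h^{-n}([1,2])$ each derivative of $h^n$ is
bounded by a polynomial in $n$. By Lemma \ref{lem_form}(2), the series
\[
\eta=\sum_{n\ge0}(\Phi^n)^*\eta_1
\]
converges in $C^\infty$. Its sum has compact support in $G^\circ$ and
equals $\eta_1$ on $\{r\le3\}$. Every term is supported in $\Phi(G)$, so
\begin{equation}\label{eq_matching}
\Phi_*\eta=\eta+\eta_0,\qquad\text{where }\eta_0=\Phi_*\eta_1 .
\end{equation}
By \eqref{eq_j}, in the coordinates of $C'$ we have $\eta_0=\chi_0v$. Here
$\chi_0=\chi\circ(k_0f)^{-1}$, extended by zero, is supported in $F_1$.

\subsection{The new field and the new form}
In the flow box $G\times[0,\epsilon]$, insert the field of Lemma
\ref{lem_trap} twice: first in $C'\times[0,\epsilon/2]$, and then in
$C\times[\epsilon/2,\epsilon]$. In each case we identify the interval
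affinely with $[-1,1]$, and multiply $Z$ by the positive constant which
makes it equal to $\partial_t$ near the boundary. We take the sign $\pm$
to be that of $p$ in \eqref{eq_period}. Call the resulting field $X'$. Let
$\Lambda'$ and $\Lambda$ be the two invariant sets, and put
$B=C\times[0,\epsilon]$. Outside $B$ we have $X'=X$.

Let $\beta$ be the form on $C'\times[0,\epsilon/2]$ which Lemma
\ref{lem_trap}(4) associates to $\chi_0$, extended by zero. Define a form
$\xi$ as follows. On $G\times[0,\epsilon]$ let $\xi=\eta+\beta$, with
$\eta$ pulled back from $G$. Near $t=\epsilon$ this equals $\eta$.
Continue it by pullback along the orbits of $X$ until they return to $G$,
and set $\xi=0$ elsewhere. The form arrives at $G$ as $\Phi_*\eta$, and
leaves $G$ as $\eta+\eta_0$. By \eqref{eq_matching}, $\xi$ is a smooth
form on $M$. Put
\[
\gamma=\alpha+\xi .
\]
Outside $B$, the form $\xi$ is locally a pullback along the flow, so
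$i_{X'}d\gamma=0$ and $\gamma(X')=1$. Inside $B$, the forms $\alpha=dt$
and $\eta=\eta_1$ are closed, and $i_{X'}d\beta=0$. Thus
$i_{X'}d\gamma=0$ everywhere.

\subsection{Recurrence}
We claim that a forward recurrent orbit of $X'$ which meets $B$ lies in
$\Lambda\cup\Lambda'$. Suppose an orbit leaves $B$. It does so through
$C\times\{\epsilon\}$, so by \eqref{eq_intoT} it next meets $G$ in $T$.
Since $C'\subset T$, it then either stays in the first trap for ever, or
reaches $T\times\{\epsilon/2\}$ and stays in the second. So every orbit
which meets $B$ eventually remains in $B$, where $t$ is nondecreasing. If
the orbit is recurrent, then $t$ is eventually constant on it. The claim
follows from parts (1) and (2) of Lemma \ref{lem_trap}.

In particular no closed orbit of $X'$ meets $B$. A closed orbit which
meets $G$ but not $B$ would give a periodic point of $\Phi$ outside $C$,
contrary to \eqref{eq_periodic}. So the closed orbits of $X'$ are as
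asserted.

Let $m$ be an ergodic measure of $X'$. By the claim and Poincar\'e
recurrence, $m$ is carried by $M-B$, by $\Lambda$, or by $\Lambda'$. In
the first case $\int\gamma(X')\,dm=1$. On $\Lambda$ and $\Lambda'$ both
$dt(X')$ and $\beta$ vanish, so $\gamma(X')=\eta_1(X')$. By
\eqref{eq_period} and the choice of signs, the integral of this function
is a positive multiple of $|p|$. By Lemma \ref{lem_average}, $X'$ is
geodesible.

Finally $\alpha(X')\ge0$ and $i_{X'}d\alpha=0$. So every convex
combination of the original $X$ with $X'$, other than $X'$ itself,
satisfies \eqref{eq_geodesible} with the form $\alpha$. \qed

\section{Proof of Theorems \ref{thm_spheres} and \ref{thm_local}, and
Corollary \ref{cor_fuller}}\label{sec_spheres}
\begin{proof}[Proof of Theorem \ref{thm_local}]
Rescale $X$ to get a geodesible pair $(X,\alpha)$; the rescaling can be
undone at the end. The form $d\alpha$ is invariant and annihilates $X$.
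Near $o$ the flow contracts the directions transverse to $X$, so
$d\alpha=0$ there. Let $G$ be a small ball centered on $o$ in a leaf of
$\ker\alpha$, taken in a norm for which the return map is a contraction.
It is a trapping section, and $o$ is the only closed orbit meeting it. An
orientation preserving self-embedding of a ball is isotopic to the
identity. Since $\dim G\ge4$, the section is split, with $F$ a ball or a
point. Apply Theorem \ref{thm_removal}.
\end{proof}

The same argument removes finitely many such orbits at once.

\begin{proof}[Proof of Theorem \ref{thm_spheres}]
On $S^{2n+1}\subset\C^{n+1}$ let $\theta_j=\arg z_j$. Take a partition of
unity $\rho_0,\dots,\rho_n$ which depends only on the moduli $|z_i|$, with
$\rho_j=0$ near $\{z_j=0\}$. For any positive weights $\lambda_j$,
\[
X=\sum_j\lambda_j\,\partial_{\theta_j},\qquad
\alpha=\sum_j\lambda_j^{-1}\rho_j\,d\theta_j
\]
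is a geodesible pair. Deform the weights from $(1,\dots,1)$ to rationally
independent numbers. The closed orbits are then the $n+1$ coordinate
circles.

Near the $j$-th circle we have $\alpha=d\theta_j/\lambda_j$, and
$\theta_j$ together with $w=(z_i)_{i\ne j}$ are coordinates. Add to $X$
the inward radial field in $w$, multiplied by a nonnegative cutoff
function of $|w|$ which is positive at $0$. The pair remains geodesible
while this term is switched on. The circle becomes hyperbolic attracting,
and no new closed orbit appears. Now remove these $n+1$ orbits by Theorem
\ref{thm_removal}, which also supplies the last segment of the path.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_fuller}]
Write $S^4\subset\C^2\times\R$, with last coordinate $x$, and let $R$
generate the rotation of $\C^2$ by $e^{2\pi i\omega t}$. On
$\R/\Z\times S^4$, with circle coordinate $\theta$, the field
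$\partial_\theta+R+\nabla(x^2)$ forms a geodesible pair with $d\theta$.
Its only closed orbits lie over the two poles. They are hyperbolic
attracting, so each has index $1$. Removing both gives an aperiodic
geodesible field, whose index is $0$.
\end{proof}

\section{Proof of Theorem \ref{thm_reduction}}\label{sec_reduction}
We lower the index of the handles one step at a time. The first half of
the next proof is the construction of fitted diffeomorphisms by Smale and
Shub--Sullivan \cite{SS}.

\begin{lemma}\label{lem_lower}
Let $P$ be a handlebody of dimension $m$ and index at most $q$, where
$4\le q\le m/2$. Let $\Phi:P\to P^\circ$ be a good embedding. After an
isotopy of $\Phi$, there is an $m$-dimensional handlebody $Q\subset P$ of
index at most $q-1$ such that $\Phi(Q)\subset Q^\circ$, the map $\Phi|_Q$
is good, and $Q$ contains all periodic points of $\Phi$.
\end{lemma}
\begin{proof}
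Write $P=P'\cup H$, where $P'$ is the union of the handles of index less
than $q$, and $H$ is a disjoint union of handles $D^q\times D^{m-q}$. Use
coordinates $(x,y)$ on each of these, and write
$x=(x',w)\in\R^{q-2}\times\C$. By hypothesis $\Phi|_{P'}$ is homotopic to
a good self-map of $P'$. By (H1) of Appendix \ref{app_handles} and isotopy
extension, we may assume that $\Phi$ maps $P'$ into its own interior, and
that $\Phi|_{P'}$ is good. All the isotopies below preserve this.

\emph{Normal form.} Make the images of the cores $D^q\times\{0\}$
transverse to the cocores $\{0\}\times D^{m-q}$. Then finitely many points
$(x_0,0)$ of the cores are sent to cocores. After precomposing with an
isotopy of each $D^q$ relative to its boundary, all these points satisfy
$w=0$.

Near such a point let $\Phi_1$ be the $x$-component of $\Phi$. Let
\[
A=\operatorname{diag}(\pm1,1,\dots,1)\oplus e^{2\pi i\omega}\in O(q),
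\]
with the sign of $\det(\partial\Phi_1/\partial x)$. The germ
$(x,y)\mapsto(x_0+A^{-1}\Phi_1(x,y),\,y)$ fixes $(x_0,0)$, and preserves
$y$ and the orientation. So it extends to a diffeomorphism which preserves
$y$, is supported near the point, and is isotopic to the identity.
Precomposing with its inverse, we get $\Phi_1=A(x-x_0)$ near $(x_0,0)$.

Next precompose with a self-embedding of $P$ which sends $P'$ into itself
and shrinks the coordinate $y$ of $H$ by a small factor. For small $a>0$,
the preimage of $\{|x|\le a\}\subset H$ is then the union of the disjoint
boxes $\{|x-x_0|\le a\}$, and $\Phi_1=A(x-x_0)$ on each of them.
Postcompose with a radial isotopy which expands $\{|x|\le a\}$ linearly to
$\{|x|\le1\}$, and pushes the rest of $\Phi(P)\cap H$ into $P'$. Now
$\Phi^{-1}(H)$ is the union of the boxes, and on each box
\[
\Phi_1(x,y)=a^{-1}A(x-x_0).
\]

Finally precompose with a diffeomorphism of $H$ of the form
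$(x',w,y)\mapsto(x',\lambda w,y)$, where $\lambda$ is a positive function
of $x$, equal to $1$ near $\partial D^q$. For some small $\delta>0$, we
can take $\lambda=a/2$ whenever $|w|\le\delta$ and $x'$ is within distance
$a$ of one of the points $x_0$ of that handle. Put
\[
Q=P'\cup\big(H\cap\{|w|\le\delta\}\big).
\]
Then $\Phi(Q)\subset Q^\circ$. A periodic orbit which is not contained in
$P'$ stays in $H$. At each step its coordinate $w$ is multiplied by
$e^{2\pi i\omega}$ and by a positive number. Hence $w=0$, and the orbit
lies in $Q$.

\emph{The restriction is good.} The manifold $Q$ is obtained from $P'$ by
attaching one handle of index $q-2$ for each handle of $H$. Each new
attaching sphere $S^{q-3}$ lies in an old one $S^{q-1}$, so it is
null-homotopic in $P'$. As $q\ge4$, the manifolds $P'$, $Q$ and $P$ have
the same fundamental group $\pi$.

Pass to universal covers. On the free $\Z\pi$-modules
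$H_q(\widetilde P,\widetilde P')$ and
$H_{q-2}(\widetilde Q,\widetilde P')$, the map $\Phi$ has the same matrix.
Indeed both matrices count the points $x_0$, with the same signs and the
same elements of $\pi$. This matrix is invertible and has zero Whitehead
torsion, because $\Phi$ and $\Phi|_{P'}$ are simple homotopy equivalences.

Reorder the handles of $Q$ by index. The associated complex $N$ is
$L^{q-1}$ with cells of dimension $q-2$ attached. Homotope $\Phi|_Q$ to a
cellular map of $N$ which extends the given one on $L^{q-1}$. Let
$3\le j\le q-1$. If $j<q-2$, then $N^j=L^j$. Otherwise the map is a simple
equivalence on $L^j$, and acts on the chains of $(N^j,L^j)$ by the matrix
above. So it is a simple equivalence on $N^j$.
\end{proof}

Apply Lemmas \ref{lem_lower} and \ref{lem_isotopy} repeatedly, each time
replacing the trapping section by the smaller one. We arrive at a trapping
section $Q\subset G$ which meets every closed orbit that meets $G$. It is
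a handlebody of index at most $3$, and its return map $\Phi$ is a simple
homotopy equivalence.

It remains to see that $Q$ is split. By (H2), $Q\cong F\times D^4$, where
$F$ is a handlebody of index at most $3$ and dimension $m-4\ge8$. The map
$\Phi$ and its derivative give a simple self-equivalence of $F$, covered
by a bundle isomorphism of $TF\oplus\R^4$. Since $F$ has the homotopy type
of a $3$-complex, this isomorphism is homotopic to the stabilization of an
isomorphism of $TF$. By (H1), these data are realized by an embedding
$f_0:F\to F^\circ$, and $\Phi$ is isotopic to $f_0\times\frac12\id$. By
(H3), $f_0$ is isotopic to a diffeomorphism of $F$. \qed

\section{Proof of Theorem \ref{thm_general}}\label{sec_general}
An open book on $M$ is a decomposition $M=(K\times D^2)\cup P_\phi$. Here
$P_\phi$ is the mapping torus of a diffeomorphism $\phi$ of the page $P$,
equal to the identity near $\partial P\cong K$. The angle
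$\theta\in\R/\Z$ on $D^2$ extends to the projection $P_\phi\to\R/\Z$. Take
$D^2$ to have radius $5$. Let $a(r)\in[0,1]$ vanish for $r\le2$ and equal
$1$ for $r\ge3$. A nowhere zero $1$-form $\alpha_K$ on the binding $K$ and
a constant $c>0$ give a nowhere zero $1$-form on $M$,
\begin{equation}\label{eq_openbook}
\alpha=(1-a)\,\alpha_K+a\,c\,d\theta .
\end{equation}
Its homotopy class depends only on that of $\alpha_K$. We use two known
facts about a closed connected orientable manifold $M$.
\begin{itemize}
\item[(O1)] If $\dim M=2n+1\ge5$, then $M$ has an open book whose page is
a handlebody of index at most $n$ (Quinn \cite{Quinn}). For such an open
book, every homotopy class of nowhere zero $1$-forms contains a form
\eqref{eq_openbook} (Etnyre \cite{Etnyre}, see
\cite[Section 3.2]{Cardona}).
\item[(O2)] If $\dim M=3$, every such homotopy class contains a form
\eqref{eq_openbook} for some open book. Indeed it contains a contact form
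by Lutz--Martinet \cite[Chapter 4]{Geiges}, and every contact structure is
supported by an open book (Giroux \cite{Giroux}).
\end{itemize}

Call a finite family of trapping sections \emph{complete} if the sets
$U(G_i)$ are disjoint and every closed orbit meets some $G_i$.

\begin{lemma}\label{lem_openbook}
Let $(X_K,\alpha_K)$ be a geodesible pair on the binding, with a complete
family of trapping sections $G_i$ and return maps $\Phi_i$. For suitable
$c$, the form \eqref{eq_openbook} belongs to a geodesible pair on $M$ with
a complete family consisting of a copy of $P$ and copies of
$G_i\times D^2$. The return maps are isotopic to $\phi$ and to
$\Phi_i\times\id$.
\end{lemma}
\begin{proof}
The periods of closed orbits of $X_K$, including iterated ones, are sums
of return times. So they form a countable set, and we can choose $c$ so
that no positive integer multiple of $c$ is among them. Let $\kappa(r)$
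equal $1$ for $r\le3$ and $0$ for $r\ge4$. Let $\rho(r)$ equal $-r$ near
$0$, be negative on $(0,2)$, positive on $(3,5)$, and zero elsewhere. Put
\[
X=\kappa\,X_K+c^{-1}\partial_\theta+\rho\,\partial_r
\]
on $K\times D^2$, and extend it by the suspension field
$c^{-1}\partial_\theta$. Then $\alpha(X)=1$. For $r\le2$ we have
$\alpha=\alpha_K$, and for $r\ge3$ the form $\alpha$ is closed. In
between,
\[
d\alpha=(1-a)\,d\alpha_K+a'\,dr\wedge(c\,d\theta-\alpha_K),
\qquad X=X_K+c^{-1}\partial_\theta .
\]
So $i_Xd\alpha=0$ in all three regions.

A closed orbit lies where $\rho=0$. By the choice of $c$ there is none in
$\{2\le r\le3\}$. So each closed orbit lies in $K$ or in $P_\phi$. The
required sections are $G_i\times\{r\le1\}$ and $\{\theta=0\}-\{r<4\}$.
\end{proof}

Now let $M$ be connected and orientable, of dimension $2n+1\ge13$. Fix a
homotopy class of nonsingular fields, or equivalently of nowhere zero
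$1$-forms. Apply (O1) to $M$, then to its binding, and so on, and apply
(O2) in dimension $3$. We get pages $P_j$ of dimension $2(n-j)$ with
monodromies $\phi_j$, for $0\le j<n$. The last binding is a union of
circles, with a nowhere zero $1$-form. Let $P_n$ consist of one point on
each circle, and put $\phi_n=\id$.

Going back up with Lemma \ref{lem_openbook}, we obtain a geodesible pair
on $M$ in the given class. It has a complete family of trapping sections
\[
G_j=P_j\times D^{2j},\qquad 0\le j\le n,
\]
with return maps isotopic to $\phi_j\times\id$. For $j\ge2$ these sections
are split.

Let $j\in\{0,1\}$ and $q=n-j$. The page $P_j$ has dimension $2q$ and index
at most $q$, so the pair $(P_j,\partial P_j)$ is $(q-1)$-connected. Hence
the $(q-1)$-skeleton of $P_j$ can be homotoped into the boundary, where
$\phi_j$ is the identity. So $\phi_j$ is homotopic to a cellular map which
is the identity on that skeleton. On the whole of $P_j$ it is a simple
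homotopy equivalence, being a diffeomorphism. Thus the return map of $G_j$
is good.

Since $\dim G_j=2n\ge12$, Theorem \ref{thm_reduction} replaces $G_0$ and
$G_1$ by split sections, and the family remains complete. Theorem
\ref{thm_removal} now gives an aperiodic geodesible field. The first of
these steps keeps $\alpha(X)=1$, and the second is a homotopy through
nonsingular fields. So the result lies in the given class. \qed

\appendix
\section{Handlebodies in the stable range}\label{app_handles}
Let $H$ be a handlebody of dimension $m\ge6$ and index at most $k$. A
\emph{formal embedding} of $H$ in an $m$-manifold $W$ is a map
$H\to W^\circ$ covered by a fiberwise isomorphism $TH\to TW$. We use three
standard facts.
\begin{itemize}
\item[(H1)] If $m\ge2k+2$, every formal embedding is homotopic to an
embedding, and two embeddings which are homotopic as formal embeddings are
isotopic. This follows from immersion theory \cite{Hirsch} and general
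position, since $H$ can be isotoped into any neighborhood of a
$k$-dimensional spine.
\item[(H2)] If $m-4\ge2k+2$, then $H\cong F\times D^4$ for a handlebody
$F$ of index at most $k$. In this range the attaching spheres and their
framings can be compressed, one handle at a time; see \cite{Wall}.
\item[(H3)] If $m\ge k+3$, an embedding $H\to H^\circ$ which is a simple
homotopy equivalence is isotopic to a diffeomorphism. Indeed the closure
of the complement of its image is an $h$-cobordism with zero torsion, and
hence a collar \cite{Milnor}.
\end{itemize}

\end{document}
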